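# When is MinHash optimal? A disproof of Rivest's conjecture and a solution of a problem of Angel and Spinka

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players receive sets $A$ and $B$ with $|A|=a\ge |B|=b$ and $|A\cap B|=\ell$. Without communicating, each must choose an element of their own set. MinHash makes the choices agree with probability $|A\cap B|/|A\cup B|$, and Rivest conjectured that this is optimal whenever $\ell\ge2$. We disprove the conjecture for every $\ell\geq 2$, and show that it can fail by the largest possible factor, $2-o(1)$. We also determine, up to a lower-order term, when it holds for all $a$: it is true if $b\le 2\ell-1-\sqrt{\ell-1}$, and false for large $a$ if $b\ge2\ell$. Finally, we prove that it is always true in the limit of a large universe. As consequences, we answer a question of Bavarian et al. on negatively correlated sets and a question of Angel and Spinka on simultaneous couplings.

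## 1. Introduction

### 1.1 The problem

Fix integers $1\le \ell\le b\le a$, and put
$$N=a+b-\ell,\qquad J=\ell/N,\qquad x=b-\ell,\qquad y=a-\ell,\qquad L=\ell-1 .$$
For $n\ge N$, call a pair $(A,B)$ of subsets of $[n]$ *admissible* if $|A|=a$, $|B|=b$ and $|A\cap B|=\ell$. A *strategy* is a pair of maps with $f(A)\in A$ and $g(B)\in B$. Define
$$V_n=V_n(a,b,\ell)=\max_{f,g}\ \mathbb P\big(f(A)=g(B)\big),$$
where $(A,B)$ is a uniformly random admissible pair. The *MinHash* strategy $f=g=\min$ of Broder [3] agrees with probability $J$. Given $A$, the element $f(A)$ lies in $B$ with probability $\ell/a$. Hence
$$J\le V_n\le \ell/a<2J. \tag{1}$$

In *correlated sampling* [2, 3, 6, 7] the players share randomness, their outputs must be uniform on $A$ and on $B$, and performance is measured on the worst admissible pair. The optimal agreement probability is again $V_n$. Averaging shows that it is at most $V_n$. Conversely, take an optimal $(f,g)$ and a shared uniform permutation $\pi$ of $[n]$. The outputs $\pi^{-1}f(\pi A)$ and $\pi^{-1}g(\pi B)$ are uniform by symmetry, and they agree with probability $V_n$ on every admissible pair.

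The following conjecture arose in the security analysis of an encryption scheme [8]. It is stated in [2, Section 3], and it is the first open problem listed in the conclusion of that paper.

**Conjecture (Rivest).** If $\ell\ge2$, then $V_n=J$ for all $a$, $b$ and $n$.

### 1.2 The best previous results

**Fixed sizes.** Rivest [8] showed that $V_N=1/a$ when $\ell=1$, which is why that case is excluded. Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan [2] proved the conjecture for $a=b=\ell+1$. For $f=g$, that case is implicit in Kleinberg and Tardos [7]. I know of no other nontrivial case that had been settled.

**Independent coordinates.** Suppose each $i\in[n]$ independently lies in $A$ only, in $B$ only, in both, or in neither, with probabilities $\alpha,\beta,\gamma,\delta$. We call this the *product model*. An empty set counts as a failure. For equal densities $p=\alpha+\gamma=\beta+\gamma$, Bavarian et al. proved that MinHash is optimal when $\gamma\ge p^2$, that is, for independent or positively correlated sets. They ask whether this persists for negatively correlated sets [2, Section 5.1].

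**Simultaneous couplings.** Angel and Spinka [1] call $\varphi:[0,1]\to[0,1]$ a *disagreement bound* if every finite family of random variables has a coupling in which
$$\mathbb P(\xi\ne\xi')\le\varphi\big(d_{TV}(\xi,\xi')\big)$$
for all pairs. The function $F(t)=2t/(1+t)$ is a disagreement bound. By [2], every *nondecreasing* disagreement bound is at least $F$. Without monotonicity, Angel and Spinka proved $\varphi(t)\ge F(t)$ for $t=1/k$, for $t=1-1/k$, and for some other rationals. They left the general case open.

### 1.3 New results

**Theorem 1 (Rivest's conjecture is false).**

(i) If $xy>L(x+y)$, then $V_n>J$ for every $n\ge N$. This applies whenever $b\ge3\ell-1$, and also whenever $b\ge2\ell$ and $a>\ell^2$.

(ii) For all parameters, $V_N\ge\big(1-3(\ell/a)^{1/3}\big)\,\ell/a$.

For example, $V_7(5,4,2)\ge 62/210$, whereas $J=60/210$. Part (ii) shows that the upper bound in (1) is asymptotically attained when $n=N$ and $\ell=o(a)$. If moreover $a=b$, MinHash is beaten by a factor $2-o(1)$.

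**Theorem 2 (exact optimality).** If $b\le 2\ell-1-\sqrt{\ell-1}$, then $V_n=J$ for all $a\ge b$ and all $n\ge N$.

Thus MinHash is exactly optimal once the intersection covers slightly more than half of the smaller set. By Theorem 1(i), the constant one half is best possible.

**Theorem 3 (large universes).** If $n\ge N$ and $n>\ell+xy$, then
$$V_n\le J\cdot\frac{n-\ell+x+y}{n-\ell-xy}.$$
In particular, $\lim_{n\to\infty}V_n=J$ for all $a,b,\ell$.

**Corollary 4 (the problem of Angel and Spinka).** Every disagreement bound satisfies $\varphi(t)\ge 2t/(1+t)$ for every $t\in[0,1]$.

**Theorem 5 (negatively correlated sets).** Consider the product model with $\gamma>0$.

(i) If $\gamma\ge\min(\alpha,\beta)$, then MinHash is exactly optimal for every $n$.

(ii) If $G:=\alpha\beta-\gamma(\alpha+\beta+3\delta)>0$, then for every $n\ge3$ some strategy exceeds the agreement probability of MinHash by $\gamma G$.

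For equal densities $p$ we have $G=p^2-\gamma(3-2p)$. So MinHash is not optimal when $0<\gamma<p^2/(3-2p)$, which answers the question in [2]. By (i) and [2], it is optimal when $\gamma\ge\min(p^2,p/2)$. The two thresholds are within a factor $3$ of each other. For $p\ge2/3$ we always have $\gamma\ge2p-1\ge p/2$, so MinHash is then optimal whatever the correlation.

### 1.4 Method

Dombry, Ribatet and Stoev [4] study the *concurrence probability*: the probability that one point of a Poisson process attains the maximum at several sites. For indicator functions it equals $|A\cap B|/|A\cup B|$ [4, Example 5], the MinHash probability. They compute it by Palm calculus [4, Theorem 2]. One singles out the winning point and compares the configurations with and without it.

We apply this idea to arbitrary selection rules, for which it yields inequalities. In Sections 4 and 5 we remove the winning point from one player's set and charge the agreement to the configurations before and after the removal. In Section 6 we condition on all common points but one.

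The proofs are self-contained apart from the max-flow min-cut theorem, the ballot theorem, and the fact that a hypergeometric variable has variance at most that of the corresponding binomial. We write $A-k$ for $A\setminus\{k\}$ and $A+u$ for $A\cup\{u\}$.

## 2. The size of the universe does not affect exact optimality

**Lemma 6.** For $n\ge N$,
$$\binom nN^{-1}(V_N-J)\le V_n-J\le V_N-J .$$

*Proof.* The union $U=A\cup B$ is a uniform $N$-subset of $[n]$. Given $U$, the pair $(A,B)$ is a uniform admissible pair in the universe $U$. This proves the upper bound.

For the lower bound, let $W$ consist of the $N$ largest elements of $[n]$. A player whose set lies in $W$ follows an optimal strategy for the universe $W$. Otherwise the player outputs the minimum of their set.

If $U=W$, the players agree with probability $V_N$. For any other $U$, the element $\min U$ lies outside $W$. It belongs to $A\cap B$ with probability $J$, and in that case both players output it. ∎

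## 3. Strategies that beat MinHash

### 3.1 Two opposite cyclic orders

Each player looks at the trace of their set on $\{1,2,3\}$. If the trace has at most one element, the player outputs the minimum of their set. Otherwise they use this table.

| trace | $\{1,2\}$ | $\{2,3\}$ | $\{1,3\}$ | $\{1,2,3\}$ |
|---|---|---|---|---|
| $f$ | 2 | 3 | 1 | 1 |
| $g$ | 1 | 2 | 3 | 1 |

If either trace is empty, this strategy succeeds exactly when MinHash does. So it suffices to compare agreements inside $\{1,2,3\}$.

Treat $\alpha,\beta,\gamma,\delta$ as formal variables. Give each pair of traces the cubic monomial that records the types of the elements $1,2,3$.

The players agree on $2$ exactly when $2\in A\cap B$, $3\notin A$ and $1\notin B$. These pairs have total weight $\gamma(\alpha+\delta)(\beta+\delta)$. Agreement on $3$ has the same weight.

They agree on $1$ exactly when $1\in A\cap B$, the trace of $A$ on $\{2,3\}$ is one of $\emptyset,\{3\},\{2,3\}$, and the trace of $B$ on $\{2,3\}$ is one of $\emptyset,\{2\},\{2,3\}$. These nine cases have total weight
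$$\gamma\big(\delta^2+\beta\delta+\beta^2+\alpha\delta+\alpha\beta+\beta\gamma+\alpha^2+\alpha\gamma+\gamma^2\big).$$

For MinHash the total weight of agreements is $\gamma(\sigma^2+\delta\sigma+\delta^2)$, where $\sigma=\alpha+\beta+\gamma+\delta$. Subtracting it from the sum of the three weights above leaves the polynomial
$$\alpha\beta\gamma-\gamma^2(\alpha+\beta+3\delta). \tag{2}$$
This proves **Theorem 5(ii)**.

*Proof of Theorem 1(i).* The hypothesis forces $x,y\ge1$, so $N\ge3$. Take $n=N$. Then no element lies outside $A\cup B$. A pair of traces with monomial $\alpha^i\beta^j\gamma^k$ has probability $(y)_i(x)_j(\ell)_k/(N)_3$, where $(z)_i$ is the falling factorial. By (2), our strategy agrees with probability
$$J+\frac{\ell\,\big(xy-L(x+y)\big)}{N(N-1)(N-2)}>J .$$
Lemma 6 extends the strict inequality to every $n\ge N$. The two special cases follow from the identity
$$xy-L(x+y)=(a-2\ell+1)(b-2\ell+1)-(\ell-1)^2 . \qquad ∎$$

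### 3.2 Two walks with concurrent maxima

The next strategy is a form of the bracketing rule used by Greene and Kleitman [5] for symmetric chain decompositions.

*Proof of Theorem 1(ii).* Take $n=N$ and put $\varepsilon=(\ell/a)^{1/3}$. We may assume $\varepsilon<1/3$. Let $m=\lceil\varepsilon^{-2}\rceil$, so $m\le a\le N$. For $0\le j\le m$ define
$$S_j=\sum_{u\le j}(2\cdot\mathbf 1_{u\in A}-1),\qquad S'_j=\sum_{u\le j}(1-2\cdot\mathbf 1_{u\in B}).$$
Since $A\cup B=[N]$, the two walks take the same steps except at points of $A\cap B$, where $S$ goes up and $S'$ goes down.

Let $i$ be the first time at which $S$ attains its maximum. If $i\ge1$, then $i\in A$, and we set $f(A)=i$. Let $i'$ be the last time at which $S'$ attains its maximum. If $i'<m$, then $i'+1\in B$, and we set $g(B)=i'+1$. In the remaining cases the outputs are arbitrary.

Suppose that $i\ge1$ and $A\cap B\cap[m]=\{i\}$. For $j<i$ we have $S'_j=S_j\le S_i-1$, with equality at $j=i-1$. For $j\ge i$ we have $S'_j=S_j-2\le S_i-2$. So $i'=i-1$, and the players agree.

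Given $A$, the set $A\cap B$ is a uniform $\ell$-subset of $A$. Hence, for every $A$ with $i\ge1$, the conditional probability of agreement is at least
$$\frac\ell a\Big(1-(m-1)\frac{\ell-1}{a-1}\Big)\ge\frac\ell a(1-\varepsilon).$$

It remains to bound $\mathbb P(i=0)$, the probability that $S$ never exceeds $0$. Given $S_m=-s\le0$, the steps are in uniformly random order. By the ballot theorem, the walk then stays nonpositive with probability
$$\frac{s+1}{(m+s)/2+1}\le\frac{2(s+1)}{m+2}.$$
We have $\mathbb ES_m\ge0$ because $2a\ge N$, and $\operatorname{Var}S_m\le m$. Therefore
$$\mathbb E(-S_m)_+\le\tfrac12\mathbb E|S_m-\mathbb ES_m|\le\tfrac12\sqrt m,$$
and
$$\mathbb P(i=0)\le\frac{\sqrt m+2}{m+2}\le\frac2{\sqrt m}\le2\varepsilon .$$
The agreement probability is thus at least $(1-2\varepsilon)(1-\varepsilon)\ell/a\ge(1-3\varepsilon)\ell/a$. ∎

## 4. Removing the winning point: the product model

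*Proof of Theorem 5(i).* By symmetry we may assume $\kappa:=\beta/\gamma\le1$. Put $J^*=\gamma/(\alpha+\beta+\gamma)$. MinHash agrees with probability $J^*(1-\delta^n)$.

Let $\mu(A,B)$ be the probability of the pair $(A,B)$. The Palm identity for this model is
$$\mu(A-k,B)=\kappa\,\mu(A,B)\qquad(k\in A\cap B). \tag{3}$$

Fix any strategy $(f,g)$. List the elements of $A$ by repeatedly removing the chosen one:
$$k_1=f(A),\qquad k_2=f(A-k_1),\qquad k_3=f(A-k_1-k_2),\quad\dots$$
Let $m(A,B)$ be the length of the longest initial segment of this list that lies in $B$. Define $\omega_0=0$ and $\omega_m=1-\kappa\omega_{m-1}$. Since $\kappa\le1$, every $\omega_m$ lies in $[0,1]$. Set $w(A,B)=\omega_{m(A,B)}$.

Fix a nonempty $B$ and let $k=g(B)$. If $f(A)=k$, then $m(A,B)=m(A-k,B)+1$. By (3),
$$\mu(A,B)=\mu(A,B)\,w(A,B)+\mu(A-k,B)\,w(A-k,B).$$
As $A$ ranges over the sets with $f(A)=k$, the sets $A$ and $A-k$ are all distinct. Sum over these $A$ and then over $B$. Since $w\ge0$, we obtain
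$$\mathbb P\big(f(A)=g(B)\big)\le\mathbb E\,w(A,B).$$

We now compute the right side. Given $A$, the elements $k_1,k_2,\dots$ lie in $B$ independently, each with probability $r=\gamma/(\alpha+\gamma)$. So $\mathbb E[w\mid A]=e_{|A|}$, where $e_0=0$ and $e_s=r(1-\kappa e_{s-1})$. Since $r/(1+\kappa r)=J^*$, the solution is $e_s=J^*\big(1-(-\kappa r)^s\big)$. Finally,
$$\mathbb E(-\kappa r)^{|A|}=\big(\beta+\delta-\kappa r(\alpha+\gamma)\big)^n=\delta^n .$$
Hence $\mathbb Ew=J^*(1-\delta^n)$, the value of MinHash. ∎

## 5. Removing the winning point: fixed sizes

We now prove Theorem 2. When $|A|$ is fixed, the removed point must be replaced by a point $u\in B\setminus A$. The knowledge that $u\in B$ biases the new configuration, so the weights of Section 4 no longer have the right mean. We remove this bias by dividing each weight into shares, so that all possible replacement points receive the same amount on average.

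If $x=0$, Theorem 2 follows from (1). So assume $1\le x\le L-\sqrt L$, and put
$$d=\frac{L-x}2,\qquad M=\frac{L+x}2 .$$
Then
$$d>0,\qquad M=x+d,\qquad L=M+d,\qquad L\le4d^2. \tag{4}$$

**Lemma 7 (equal shares).** Let $|A|=a$ and $k\in A$, and let $\mathcal I$ be the family of $\ell$-subsets of $A$ that contain $k$. For every function $w:\mathcal I\to[d,M]$ there are numbers $c(I,u)\in[0,1]$, for $u\in I\in\mathcal I$, such that
$$\sum_{u\in I}c(I,u)=w(I)\quad(I\in\mathcal I),\qquad\quad \sum_{I\ni u}c(I,u)=\frac1a\sum_{I\in\mathcal I}w(I)\quad(u\in A).$$

*Proof.* Let $W=\sum_Iw(I)$. Form a network with the following arcs:

- from the source to each $u\in A$, with capacity $W/a$;
- from $u$ to each $I\ni u$, with capacity $1$;
- from each $I$ to the sink, with capacity $w(I)$.

We need a flow of value $W$. A cut whose source side meets $A$ in the set $T$ has capacity at least
$$(1-\tau)W+\sum_I\min\big(w(I),|I\cap T|\big),\qquad\text{where }\tau=|T|/a.$$
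By the max-flow min-cut theorem, it suffices to prove, for $I$ uniform in $\mathcal I$, that
$$\mathbb E\min\big(w(I),|I\cap T|\big)\ge\tau\,\mathbb Ew(I). \tag{5}$$

Generate $I$ as follows. Take a uniform $L$-subset $R$ of $A$. If $k\notin R$, add $k$; otherwise add a uniform element of $A\setminus R$. The result is uniform in $\mathcal I$, since its law is invariant under permutations of $A$ that fix $k$. Thus $|I\cap T|\ge H:=|R\cap T|$. The variable $H$ is hypergeometric, so (4) gives
$$\mathbb EH=\tau L=\tau M+\tau d,\qquad \operatorname{Var}H\le L\tau(1-\tau)\le4d^2\tau(1-\tau).$$

Put $\theta=\tau M+(1-\tau)d$, which lies in $[d,M]$. Then
$$\mathbb E(H-\theta)^2\le4d^2\tau(1-\tau)+d^2(2\tau-1)^2=d^2 .$$
Since $\mathbb EH+\theta=2\tau M+d$, it follows that
$$\mathbb E\min(H,\theta)=\tfrac12\big(\mathbb EH+\theta-\mathbb E|H-\theta|\big)\ge\tau M. \tag{6}$$

For $z\in[d,M]$ we have $(\theta-z)_+\le\tau(M-z)$, because the left side is convex and equality holds at both endpoints. Hence
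$$\min(w(I),H)\ge\min(\theta,H)-(\theta-w(I))_+\ge\min(\theta,H)-\tau\big(M-w(I)\big).$$
Taking expectations and using (6) gives (5). ∎

*Proof of Theorem 2.* By Lemma 6 we may take $n=N$. A pair with $|A|=a$ and $|B|=b$ is then admissible exactly when $B\supseteq A^c$. Note that $|A^c|=x$. For each $A$, the map $B\mapsto A\cap B$ is a bijection from the admissible partners of $A$ to the $\ell$-subsets of $A$. So each $A$ has $Z=\binom a\ell$ partners.

Fix a strategy $(f,g)$ with agreement probability $P$. Call an admissible pair *live* if $f(A)\in B$. Each $A$ belongs to $Z\ell/a$ live pairs.

A *weight system* is a function $w$ on admissible pairs that vanishes on pairs that are not live, takes values in $[d,M]$ on live pairs, and satisfies
$$\sum_Bw(A,B)=ZMJ\qquad\text{for every }A. \tag{7}$$
In particular $\mathbb Ew=MJ$. One example is the function equal to $Ma/N$ on all live pairs. This value lies in $[d,M]$ because $Ma/N=M-xM/N$ and $M\le N$.

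**Step 1: from a weight system $w$, construct another one $w'$.** Apply Lemma 7 for each $A$, with $k=f(A)$. On pairs that are not live, let all shares be zero. This gives numbers $c(A,B,u)\in[0,1]$, for admissible $(A,B)$ and $u\in A\cap B$, such that
$$\sum_{u\in A\cap B}c(A,B,u)=w(A,B),\qquad\quad \sum_{B\ni u}c(A,B,u)=\frac{ZMJ}a\quad(u\in A). \tag{8}$$

For $u\in A^c$, write $A^u=A-f(A)+u$. Since $(A^u)^c+u=A^c+f(A)$, we have
$$(A,B)\text{ is live}\iff (A^u,B)\text{ is admissible and }u\in B. \tag{9}$$
On live pairs define
$$w'(A,B)=M-\sum_{u\in A^c}c(A^u,B,u), \tag{10}$$
and set $w'=0$ on the other pairs.

The sum in (10) has $x$ terms, each in $[0,1]$, so $w'\in[d,M]$ on live pairs. By (8) and (9),
$$\sum_Bw'(A,B)=\frac{Z\ell}aM-x\cdot\frac{ZMJ}a=ZMJ\cdot\frac{N-x}a=ZMJ .$$
So $w'$ is a weight system.

**Step 2: charge the agreements to $w$ and $w'$.** Fix $B$ and let $k=g(B)$. If $(A,B)$ is admissible and $f(A)=k$, then the pair is live, and (10) reads
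$$M=w'(A,B)+\sum_{u\in A^c}c(A-k+u,\,B,\,u).$$
Sum this identity over all such $A$. Each $A$ contains $k$, and no set $A-k+u$ does. Also, the map $(A,u)\mapsto(A-k+u,u)$ is injective. All terms are nonnegative, so the first identity in (8) gives
$$M\cdot\#\{A:f(A)=k\}\le\sum_{A\ni k}w'(A,B)+\sum_{A\not\ni k}w(A,B).$$
Here $A$ ranges over the admissible partners of $B$. Summing over $B$ and normalizing,
$$MP\le\mathbb E\big[w'(A,B)\,\mathbf 1_{g(B)\in A}\big]+\mathbb E\big[w(A,B)\,\mathbf 1_{g(B)\notin A}\big]. \tag{11}$$

**Step 3: iterate.** Start from any weight system $w_0$, and let $w_{i+1}=w_i'$. Adding (11) for $w=w_0,\dots,w_{s-1}$ gives
$$sMP\le\sum_{i=0}^s\mathbb Ew_i=(s+1)MJ .$$
Letting $s\to\infty$ yields $P\le J$. ∎

## 6. Large universes and simultaneous couplings

We need an extremal inequality for a single player. When there are no blank sets, it expresses the optimality of the greedy assignment, an idea used in both [1] and [2]. The blank sets are what allow us to treat $\ell>1$.

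**Lemma 8.** Let $s\ge1$ be an integer, let $q>1$ be real, and put $Q=qs+1$. Suppose each $(s+1)$-subset of a $\nu$-element set is either assigned to one of its elements or declared *blank*. Let $D(v)$ be the number of sets assigned to $v$, and let $R(v)$ be the number of blank sets containing $v$. Then
$$\sum_v\big(Q\,D(v)^q+R(v)^q\big)\le Q\sum_{i=0}^{\nu-1}\binom is^q. \tag{12}$$
Consequently, if $\nu>s$, the functions $h=D/\binom{\nu-1}s$ and $r=R/\binom{\nu-1}s$ satisfy
$$\sum_v\big(Q\,h(v)^q+r(v)^q\big)\le\nu+Q-1. \tag{13}$$

*Proof.* We prove (12) by induction on $\nu$. It is trivial for $\nu\le s$. Otherwise, choose $k$ to maximize $D(k)$, and write
$$D_0=D(k),\qquad R_0=R(k),\qquad C=\binom{\nu-1}s.$$
Delete $k$ and the $C$ sets that contain it.

The numbers $D(v)$ with $v\ne k$ are at most $D_0$, and they decrease by $C-D_0-R_0$ in total. The numbers $R(v)$ with $v\ne k$ are at most $C$, and they decrease by $sR_0$ in total. By the mean value theorem, the left side of (12) decreases by at most
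$$Q\big[D_0^q+qD_0^{q-1}(C-R_0-D_0)\big]+\big[R_0^q+qs\,C^{q-1}R_0\big].$$
The first bracket is at most $(C-R_0)^q$, by convexity of $z\mapsto z^q$. The second is at most $QC^{q-1}R_0$. So the decrease is at most
$$Q(C-R_0)^q+QC^{q-1}R_0\le QC^q,$$
which completes the induction.

For (13), divide (12) by $C^q$ and use $\binom is/C\le\big(i/(\nu-1)\big)^s$, together with
$$\sum_{i=0}^{\nu-1}\Big(\frac i{\nu-1}\Big)^{Q-1}\le1+(\nu-1)\int_0^1z^{Q-1}\,dz=1+\frac{\nu-1}Q. \qquad ∎$$

*Proof of Theorem 3.* If $x=0$, use (1). So assume $x,y\ge1$, and put $\nu=n-L$ and $Q=x+y+1$.

Generate a uniform admissible pair as follows. Choose a uniform $L$-set $K\subset[n]$ and a uniform point $v\notin K$. Then choose a uniform pair of disjoint sets $X,Y\subseteq[n]\setminus(K+v)$ of sizes $x$ and $y$. Put
$$A=(K+v)\cup Y,\qquad B=(K+v)\cup X .$$

Fix a strategy with agreement probability $P$. Given $(A,B)$, the point $v$ is uniform in $A\cap B$. Hence
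$$\mathbb P\big(f(A)=g(B)=v\big)=\frac P\ell,\qquad\quad \mathbb P\big(f(A)\in K,\ g(B)\in K\big)\ge\frac{LP}\ell .$$
Since $Q+L=N$, we get
$$\frac PJ\le Q\,\mathbb P\big(f(A)=g(B)=v\big)+\mathbb P\big(f(A)\in K,\ g(B)\in K\big). \tag{14}$$

Now fix $K$. Assign each $(y+1)$-subset $E$ of $[n]\setminus K$ to the point $f(K\cup E)$ if that point lies in $E$, and declare $E$ blank otherwise. Let $h_1,r_1$ be the resulting functions of Lemma 8. They are the probabilities, given $K$ and $v$, that $f(A)=v$ and that $f(A)\in K$, respectively. Define $h_2,r_2$ in the same way from $g$, using $(x+1)$-subsets.

If $X$ and $Y$ were chosen independently, they would be disjoint with probability at least
$$\eta:=1-\frac{xy}{\nu-1}=1-\frac{xy}{n-\ell}>0 .$$
Conditioning on disjointness multiplies the probability of any event by at most $1/\eta$. So, given $K$, the right side of (14) is at most
$$\frac1{\eta\nu}\sum_{v\notin K}\big(Q\,h_1(v)h_2(v)+r_1(v)r_2(v)\big).$$

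The exponents $q_1=(x+y)/y$ and $q_2=(x+y)/x$ are conjugate, and $q_1y+1=q_2x+1=Q$. By Young's inequality and (13), the last sum is at most
$$\sum_{j=1}^2\frac1{q_j}\sum_{v\notin K}\big(Q\,h_j(v)^{q_j}+r_j(v)^{q_j}\big)\le\nu+x+y .$$
Averaging over $K$ and using $\nu>n-\ell$, we conclude that
$$\frac PJ\le\frac1\eta\Big(1+\frac{x+y}{n-\ell}\Big)=\frac{n-\ell+x+y}{n-\ell-xy}. \qquad ∎$$

*Proof of Corollary 4.* Every coupling satisfies $\mathbb P(\xi\neq\xi')\ge d_{TV}(\xi,\xi')$, so $\varphi(t)\ge t$. This settles $t=0$ and $t=1$.

Let $0<t<1$. Choose integers $a>\ell\ge1$ with $t':=1-\ell/a\ge t$, and put $\lambda=t/t'$. For each $a$-subset $A$ of $[n]$, let $\xi_A$ be uniform on $A$ with probability $\lambda$, and equal to $0$ otherwise. If $|A\cap B|=\ell$, then $d_{TV}(\xi_A,\xi_B)=\lambda t'=t$. Hence some coupling of this finite family satisfies
$$\mathbb P(\xi_A=\xi_B\ne0)\ge\lambda-\varphi(t)\qquad\text{whenever }|A\cap B|=\ell .$$

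Each outcome of the coupling defines a strategy: let $f(A)=g(A)=\xi_A$ if $\xi_A\ne0$, and use $\min A$ otherwise. Averaging gives $\lambda-\varphi(t)\le V_n(a,a,\ell)$. Letting $n\to\infty$ and applying Theorem 3,
$$\varphi(t)\ge\lambda-\frac{\ell}{2a-\ell}=\frac t{t'}-\frac{1-t'}{1+t'} .$$
Finally, let $t'\downarrow t$ through rational values. The right side tends to $2t/(1+t)$. ∎

## 7. What remains open

Theorems 1 and 2 do not classify every triple $(a,b,\ell)$. They leave the triples with
$$b>2\ell-1-\sqrt{\ell-1}\qquad\text{and}\qquad xy\le L(x+y),$$
all of which have $b\le3\ell-2$.

Both behaviours occur in this range. MinHash is optimal for $(a,b,\ell)=(3,3,2)$ by [2], but it is not optimal for $(8,3,2)$. To see this, partition $[9]$ into three directed triangles. On the set $A=[9]-u$, output the successor of $u$. On a triple $B$ that contains an arc, output the head of one such arc. Exactly $84-27=57$ triples contain an arc, so
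$$V_9(8,3,2)\ge\frac{57}{252}>\frac{56}{252}=J.$$
In particular, the hypothesis of Theorem 2 cannot be weakened to $b\le2\ell-1$.
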